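\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ball}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\title{Cutoff Profile and Mixing Time of the Contact Process\\ on Random Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the contact process on a random $d$-regular graph with $n$ vertices, throughout its supercritical phase. Lalley and Su located, to within $o(\log n)$, the time at which an infection started from one vertex becomes macroscopic. We show that this transition takes place in a window of constant order. We identify its limiting profile and the limit law of the time needed for one vertex to infect another. We then prove cutoff in total variation. Conditioned on survival, the process reaches its quasi-stationary distribution at time $(1/c+1/(2\gamma))\log n$ from the worst initial state, and at time $(2\gamma)^{-1}\log n$ from full occupancy. Here $c$ and $\gamma$ are two exponential rates of the contact process on the infinite tree.
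\end{abstract}

\section{Introduction}

In the contact process with infection rate $\lambda>0$, an infected vertex of a graph recovers at rate $1$ and transmits the infection along each incident edge at rate $\lambda$. We write $\xi^A_t$ for the infected set at time $t$ when the initial state is $A$. We use the graphical representation by Poisson recovery marks and arrows, and its standard consequences \cite{liggett}. These are additivity, self-duality, and the Harris inequality, which says that events increasing in the arrows and decreasing in the recovery marks are positively correlated.

On the infinite $d$-regular tree $\T$ with root $O$, the process $\xi_t=\xi^O_t$ survives with probability $p>0$ once $\lambda$ exceeds a critical value $\lambda_1(\T)$. \emph{Throughout the paper we fix $d\geq3$ and $\lambda>\lambda_1(\T)$.} By \cite{MS,MSZ} there are constants $c>0$ and $C<\infty$ such that
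\begin{equation}\label{eq:mean}
e^{ct}\leq m(t):=\E|\xi_t|\leq Ce^{ct}.
\end{equation}
On a finite connected graph $G$ the infection always dies out. The role of equilibrium is played by the \emph{quasi-stationary distribution} $\nu_G$, the unique law on nonempty sets that is preserved by the dynamics conditioned on survival. Three questions arise.
\begin{itemize}
\item[(A)] How long does the infection last?
\item[(B)] When, and how, does a single infection become macroscopic?
\item[(C)] When does the law of the process become close to $\nu_G$?
\end{itemize}

Let $G$ be uniformly distributed over the simple $d$-regular graphs on $[n]$, with $nd$ even, and put $t_n=c^{-1}\log n$. Mourrat and Valesin \cite{MV} proved that the infection lasts for a time exponential in $n$; see \cite{BNNS} for general degrees. The work closest to ours is that of Lalley and Su \cite{LS} on question (B). They showed that a vertex $u$ is unlikely to infect another vertex $v$ before time $(1-\eps)t_n$, and that $v\in\xi^u_{(1+\eps)t_n}$ with probability $p^2+o(1)$. Limit laws on the scale $O(1)$ are known for models without reinfection, such as first passage percolation \cite{BHH} and SIR epidemics \cite{BR}, where the early growth is a branching process. In the direction of (C), cutoff is known for the complete graph with spontaneous infection \cite{HLR} and for projections of the contact process on the lattice \cite{Beth}. Mixing bounds for general graphs with spontaneous infection are given in \cite{KX}. We know of no earlier answer to (C) for random regular graphs.

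Our first two theorems resolve the window left open in \cite{LS}. Let $\xi^*_t$ be the process on $\T$ in which $O$ is kept infected for ever. We prove in section 2 that the limits
\[
\kappa=\lim_{t\to\infty} e^{-ct}m(t),\qquad W=\lim_{t\to\infty} e^{-ct}|\xi_t|,\qquad W^*=\lim_{t\to\infty} e^{-ct}|\xi^*_t|
\]
exist, the last two in $L^1$. Moreover $W>0$ almost surely on survival, and $W^*>0$ almost surely. Below, $W'$ is a copy of $W$, and $W,W',W^*$ are independent. We write $\PP_G$ for conditional probability given $G$.

\begin{Theorem}\label{THM1}
Fix $u\neq v$ and $s\in\mathbb R$. As $n\to\infty$, in probability,
\begin{align}
\PP_G\{v\in\xi^u_{t_n+s}\}&\longrightarrow 1-\E\exp(-e^{cs}WW'/\kappa),\label{eq:main1}\\
\PP_G\{v\in\xi^u_t\text{ for some }t\leq t_n+s\}&\longrightarrow 1-\E\exp(-e^{cs}WW^*/\kappa).\label{eq:main2}
\end{align}
\end{Theorem}

Both limits are continuous and strictly increasing in $s$. They run from $0$ to $p^2$ and from $0$ to $p$ respectively, so the window is exactly of order one. Inside it, the density of infection follows a deterministic curve with a random time shift.

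\begin{Theorem}\label{THM2}
Fix $u$, and put $\Phi(x)=1-\E e^{-xW/\kappa}$ and $W_n=n^{-1/2}|\xi^u_{t_n/2}|$. The $\PP_G$-law of $W_n$ converges weakly, in probability, to the law of $W$. For every $K<\infty$,
\[
\sup_{|s|\leq K}\Big|\,n^{-1}|\xi^u_{t_n+s}|-\Phi(e^{cs}W_n)\Big|\longrightarrow0\quad\text{in probability.}
\]
\end{Theorem}

At time $t_n+O(1)$ the law of the process is still far from $\nu_G$. Mixing is governed by a second rate of the process on the tree,
\[
\gamma=-\lim_{t\to\infty}t^{-1}\log\PP\{|\xi_t|=1\}.
\]
By supermultiplicativity this limit exists, and $\PP\{|\xi_t|=1\}\leq e^{-\gamma t}$. Clearly $\gamma\leq1+d\lambda$, and we will see that $\gamma>0$. For nonempty $A$ put
\[
d^A_G(t)=\big\|\PP_G\{\xi^A_t\in\cdot\mid\xi^A_t\neq\emptyset\}-\nu_G\big\|_{TV}.
\]

\begin{Theorem}\label{THM3}
Let $a_*=1/c+1/(2\gamma)$ and $a>0$. As $n\to\infty$, in probability,
\[
\min_{u\in[n]}d^{\{u\}}_G(a\log n)\to1\quad\text{if }a<a_*,\qquad
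\max_{A\neq\emptyset}d^A_G(a\log n)\to0\quad\text{if }a>a_*.
\]
Moreover, $d^{[n]}_G(a\log n)$ tends to $1$ if $a<1/(2\gamma)$, and to $0$ if $a>1/(2\gamma)$.
\end{Theorem}

We do not determine the order of the window in Theorem \ref{THM3}.

Sections 2 and 3 contain the estimates on the tree and on the graph. Theorems \ref{THM1} and \ref{THM2} are proved in section 4, and Theorem \ref{THM3} in sections 5 and 6. Constants $C$ never depend on $n$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-K})$ for every $K$.

\section{Preliminaries: Growth on the Infinite Regular Tree}

In this section all sets are finite subsets of $\T$. A \emph{branch} at $x$ is a component of $\T\setminus\{x\}$. A point $x\in A$ is a \emph{border point} if some branch at $x$, called \emph{free}, misses $A$. At least half of the points of $A$ are border points \cite[Lemma 6.2]{Pem}. Free branches at distinct points are disjoint.

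Let $\tilde m(t)\leq m(t)$ be the mean size of the process confined to one branch at $O$ and started from the neighbor of $O$ in that branch. Splitting infection paths at their last exit from $O$ gives
\begin{equation}\label{eq:lastexit}
m(t)\leq m^*(t):=\E|\xi^*_t|\leq1+d\lambda\int_0^t\tilde m(s)\,ds\leq Ce^{ct}.
\end{equation}
Counting chains of arrows shows that, on any $d$-regular graph,
\begin{equation}\label{eq:speed}
\PP\{\text{some infection path from a given point makes $r$ jumps within time }t\}\leq(ed\lambda t/r)^r.
\end{equation}

We will need two independent copies of the process at once. For $\mathbf A=(A',A'')$, let $\boldsymbol\xi_t=(\xi'_t,\xi''_t)$ be independent contact processes started from $A'$ and $A''$, and let $U_t=\xi'_t\cup\xi''_t$. A single process is the case $A''=\emptyset$. A set function $f$ is \emph{$K$-Lipschitz} if adding one point changes it by at most $K$.

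\begin{Lemma}\label{L:var}
If $f$ is $K$-Lipschitz, then $\operatorname{Var}f(U_t)\leq CK^2(|A'|+|A''|)e^{2ct}$.
\end{Lemma}

\begin{proof}
The martingale $s\mapsto\E[f(U_t)\mid\boldsymbol\xi_s]$ jumps at rate at most $(1+d\lambda)(|\xi'_s|+|\xi''_s|)$. By additivity its jumps are at most $Km(t-s)$. Its expected quadratic variation is therefore at most $CK^2(|A'|+|A''|)\int_0^te^{cs}e^{2c(t-s)}ds$.
\end{proof}

Call $f$ \emph{almost additive} if it is invariant under automorphisms, $f(\emptyset)=0$, and for some $K$ it is $K$-Lipschitz and satisfies $|f(A\cup B)-f(A)-f(B)|\leq K$ whenever an edge separates $A$ from $B$. Put $f_t(\mathbf A)=e^{-ct}\E f(U_t)$. Say that $x$ is \emph{$r$-remote} from a set if some vertex at distance $r$ from $x$ lies on every geodesic from $x$ to that set.

\begin{Lemma}\label{L:h}
(a) There is an almost additive $h$ with $|A|/(2d)\leq h(A)\leq C|A|$ and $\E h(\xi^A_t)=e^{ct}h(A)$.

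(b) Let $f$ be almost additive. Let $\mathbf A+x$ be obtained by adding to one coordinate of $\mathbf A$ a point $x$ that is $r$-remote from $A'\cup A''$. Then
\[
|f_t(\mathbf A+x)-f_t(\mathbf A)-f_t(\{O\})|\leq C_f(e^{-ct}+2^{-r/2}).
\]
\end{Lemma}

\begin{proof}
(a) Eigenfunctions of this kind appear in \cite{Swart}. Let $g_t(A)=e^{-ct}\E|\xi^A_t|$. By \eqref{eq:mean}, $g_t$ is $C$-Lipschitz. If an edge separates $A$ from $B$, then every point of $\xi^A_t\cap\xi^B_t$ is reached by a path through that edge, so $\E|\xi^A_t\cap\xi^B_t|\leq m^*(t)$. Thus $g_t$ is almost additive, uniformly in $t$. A border point has, on average, at least $(m(t)-1)/d$ descendants in a free branch. Hence $g_t(A)\geq(1-e^{-ct})|A|/(2d)$. Let $h$ be a pointwise subsequential limit of $S^{-1}\int_0^Sg_t\,dt$ as $S\to\infty$. Since $e^{-cs}\E g_t(\xi^A_s)=g_{t+s}(A)$, dominated convergence gives the eigenvalue equation.

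(b) Let $y$ be the vertex at distance $r$ in the definition of remoteness. A middle edge of the geodesic from $x$ to $y$ splits $\T$ into $\T_x\ni x$ and $\T_y\ni y$. Then
\[
|f(U_t\cup\xi^x_t)-f(U_t)-f(\xi^x_t)|\leq K\big(1+2|U_t\cap\T_x|+2|\xi^x_t\cap\T_y|\big).
\]
The stabilizer of $x$ moves $\T_y$ to at least $2^{r/2-1}$ disjoint copies, so $\E|\xi^x_t\cap\T_y|\leq C2^{-r/2}m(t)$. Every path from $U_0$ into $\T_x$ visits $y$. The same symmetry about $y$ therefore gives $\E|U_t\cap\T_x|\leq C2^{-r/2}m^*(t)$.
\end{proof}

Put $H(\mathbf A)=h(A')+h(A'')$. The next proposition takes the place of the Perron--Frobenius theorem.

\begin{Proposition}\label{P:ratio}
For every almost additive $f$ there is a constant $\Theta(f)$ such that $f_t(\mathbf A)/H(\mathbf A)\to\Theta(f)$ as $t\to\infty$, uniformly over $\mathbf A\neq(\emptyset,\emptyset)$.
\end{Proposition}

\begin{proof}
Let $\Theta_t=\sup_{\mathbf A}f_t(\mathbf A)/H(\mathbf A)$. This is bounded, and it is nonincreasing by the Markov property. Let $F_t=\Theta_tH-f_t\geq0$, and let $a_t$ be the value of $F_t$ at a single point. We claim that $a_t\to0$.

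Fix $r$. Let $N$ count the points of $U_1$ that belong to exactly one coordinate and are $r$-remote from the rest of $U_1$. Take a border point of $U_0$ and a free branch at it. With probability bounded below in terms of $r$, one infection walks $r$ steps into the branch and is the only infection there at time $1$. Hence $\E N\geq q_rH(\mathbf A)$ for some $q_r>0$.

Remove these $N$ points one at a time. Lemma \ref{L:h}(b) applies to $f_t$. It also applies to $h$, because $h_t=h$ for a single process. So $F_t(\boldsymbol\xi_1)\geq N(a_t-\delta)^+$, where $\delta=C_f(e^{-ct}+2^{-r/2})$. Consequently
\[
\Theta_tH(\mathbf A)-f_{t+1}(\mathbf A)=e^{-c}\,\E F_t(\boldsymbol\xi_1)\geq e^{-c}q_r(a_t-\delta)^+H(\mathbf A).
\]
As this holds for all $\mathbf A$, we get $(a_t-\delta)^+\leq e^c(\Theta_t-\Theta_{t+1})/q_r\to0$. Letting $r\to\infty$ proves the claim.

Thus the ratio $f_t/H$ at a single point converges to the limit of its supremum. By the same argument for $-f$, it also converges to the limit of its infimum.
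\end{proof}

By the construction of $h$ we have $\Theta(h)=\Theta(|\cdot|)=1$. In particular $\kappa$ exists and equals $h(\{O\})$.

\begin{Proposition}\label{P:KS}
The limit $W_A=\lim e^{-ct}h(\xi^A_t)$ exists almost surely and in $L^2$, and is almost surely positive on survival. For almost additive $f$,
\begin{equation}\label{eq:LLN}
e^{-ct}f(U_t)\to\Theta(f)(W'_{A'}+W''_{A''})\quad\text{in }L^2,
\end{equation}
where $W'_{A'}$ and $W''_{A''}$ are the limits for the two coordinates. In particular $W=W_{\{O\}}$.
\end{Proposition}

\begin{proof}
The martingale $e^{-ct}h(\xi^A_t)$ has variance at most $C|A|$ by Lemma \ref{L:var}, so it converges. Chebyshev's inequality gives $\PP\{W_A=0\}\leq C/|A|$. On survival $|\xi^A_t|$ is almost surely unbounded, so L\'evy's zero-one law gives $W_A>0$.

By Lemma \ref{L:var}, $e^{-ct}f(U_t)$ is within $C_fe^{-cs/2}$ in $L^2$ of $e^{-cs}f_{t-s}(\boldsymbol\xi_s)$. Let $t\to\infty$ using Proposition \ref{P:ratio}, and then let $s\to\infty$.
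\end{proof}

Now keep $O$ infected only up to time $K$. By Proposition \ref{P:KS}, the size of this process times $e^{-ct}$ has a limit $W^*_K$. Given $\xi^*_K=B$, it is distributed as $e^{-cK}W_B$. At time $t$ this process misses, on average, at most $m^*(t-K)$ points of $\xi^*_t$. Hence $e^{-ct}|\xi^*_t|$ converges in $L^1$ to the increasing limit $W^*$ of the $W^*_K$. By ergodicity of the time shift, almost surely the process started from $O$ at some integer time survives. So $W^*>0$.

Finally, let $\mu$ be Haar measure on the automorphism group of $\T$, normalized so that vertex stabilizers have mass $1$. Define
\[
\langle A,B\rangle=\mu\{g:A\cap gB\neq\emptyset\}.
\]
This is symmetric because the group is unimodular, and $\langle A,\{x\}\rangle=|A|$. The function $\langle\cdot,B\rangle$ is $|B|$-Lipschitz. It is almost additive, since the $g$ for which $gB$ meets both sides of a given edge have measure at most the size of the subtree spanned by $B$. Duality gives
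\begin{equation}\label{eq:dual}
\E\langle\xi^A_t,B\rangle=\E\langle A,\xi^B_t\rangle.
\end{equation}
Taking $A=\{O\}$ shows that $\Theta(\langle\cdot,B\rangle)=h(B)/\kappa$.

\begin{Proposition}\label{P:bilinear}
As $t\to\infty$, $e^{-ct}\langle\xi_t,U\rangle/h(U)\to W/\kappa$ in $L^1$, uniformly over nonempty sets $U$.
\end{Proposition}

\begin{proof}
By Lemma \ref{L:var}, this variable is within $Ce^{-cs/2}$ in $L^2$ of its conditional mean given $\xi_s$. On $\{\xi_s=B\}$ that mean equals $e^{-ct}\E\langle\xi^U_{t-s},B\rangle/h(U)$, by \eqref{eq:dual}. This is at most $C|B|$. By Proposition \ref{P:ratio} it tends to $e^{-cs}h(B)/\kappa$, uniformly in $U$. Let $t\to\infty$ and then $s\to\infty$.
\end{proof}

\section{Contact Process on a Random Regular Graph}

\subsection{The configuration model and the cover tree}

In the configuration model each vertex carries $d$ half-edges, and these are matched uniformly. The resulting multigraph is simple with probability bounded away from $0$. Given this it is uniform, and asymptotically almost surely (a.a.s.) connected \cite{Wor}. So it suffices to prove high probability statements in the configuration model. We write $\ball(A,r)$ for the subgraph induced by the vertices within distance $r$ of $A$.

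\begin{Lemma}\label{L:geom}
(a) For each $\eta>0$ there is $\alpha_0>0$ such that a.a.s.\ every set of $k\leq\alpha_0n$ vertices spans at most $(1+\eta)k$ edges.

(b) If $r=o(\log n)$, then a.a.s.\ at most $d^{2r}\log n$ of the balls $\ball(z,r)$ contain a cycle.
\end{Lemma}

\begin{proof}
Both facts are standard. The expected number of $k$-sets violating (a) is at most $\binom nk2^{dk}(2k/n)^{(1+\eta)k}\leq(C(k/n)^\eta)^k$. For small $\alpha_0$ these bounds sum to $o(1)$. For (b), exploring a ball reveals $O(d^r)$ edges, and each closes a cycle with probability $O(d^r/n)$. Now apply Markov's inequality.
\end{proof}

A \emph{covering} $\phi:\T\to G$ maps the half-edges at each $x$ bijectively to those at $\phi(x)$, respecting the matching. We use the following construction of \cite{LS,MV}. Run a contact process $\tilde\xi_t$ on $\T$ from $B$, and color some of its points blue. Initially, one point of $B$ over each vertex of $\phi(B)$ is blue. A blue point loses its color when it recovers. An arrow from a blue point to $y$ makes $y$ blue, unless another point with image $\phi(y)$ is already blue.

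The image of the blue set is a contact process on $G$ started from $\phi(B)$. We call it the \emph{projection} of $\tilde\xi$. In particular $\E_G|\xi^x_t|\leq m(t)$. Therefore Lemma \ref{L:var} holds on $G$, with the same proof.

\subsection{Growth estimates}

The use of disjoint embedded trees in the next lemma goes back to \cite{MV}. We need it for sets of all sizes and with the sharp rate.

\begin{Lemma}\label{L:growth}
For each $\eps\in(0,c)$ there are positive constants $T,\theta,\alpha,R_0$, with $M:=e^{(c-\eps)T}\geq2$, such that a.a.s.\ every $A\subset[n]$ with $|A|\leq\alpha n$ satisfies $|\ball(A,R_0)|\geq2|A|$ and
\begin{equation}\label{eq:laplace}
\E_G\exp(-s|\xi^A_T|)\leq\exp(-s(M+1)|A|),\qquad0\leq s\leq\theta.
\end{equation}
The same holds for every finite $A\subset\T$.
\end{Lemma}

\begin{proof}
Let $\mathcal Y$ consist of $O$ and the first $R_0$ generations of one branch. Let $\zeta$ be the size at time $T$ of the process on $\mathcal Y$ started from $O$. By \eqref{eq:mean} and \eqref{eq:lastexit}, $e^{-(c-\eps)t}\tilde m(t)$ is unbounded. So we can choose $T$, and then $R_0$, with $\E\zeta\geq4d(M+1)$. Choose $\theta$ such that $\E e^{-s\zeta}\leq e^{-s\E\zeta/2}$ for $s\leq\theta$. It now suffices to find $|A|/(2d)$ disjoint copies of $\mathcal Y$ rooted in $A$.

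If $\alpha$ is small, Lemma \ref{L:geom}(a) shows that in $\ball(A,R_0)$ the edges outnumber the vertices by at most $|A|/4$. Repeatedly delete leaves that are not in $A$. This preserves the excess, and it leaves a graph in which all vertices outside $A$ have degree at least $2$. In that graph $\sum_{x\in A}(\deg x-2)\leq|A|/2$. Since $d\geq3$, at least $|A|/2$ edges at $A$ were deleted. Each leads into a pendant tree of $\ball(A,R_0)$ that avoids $A$, and such a tree is complete to depth $R_0$. These trees are disjoint, and they hang from at least $|A|/(2d)$ distinct vertices.
\end{proof}

We call a time interval of length $T$ a \emph{step}. Put $L=\lceil\log^2n\rceil$, and call a set \emph{large} if it has at least $L$ points. By \eqref{eq:laplace}, $\PP_G\{|\xi^A_T|<Mk\}\leq e^{-\theta k}$ for integers $k\leq\min(|A|,\alpha n)$. Iteration gives two facts.
\begin{itemize}
\item[(G1)] From any nonempty set, the process is large after $\lceil\log_2L\rceil$ steps with probability at least $p_0:=\prod_{i\geq0}(1-e^{-\theta2^i})>0$.
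\item[(G2)] From a large set, w.o.p.\ $|\xi_{iT}|\geq\min(M^iL,\alpha n)$ for all $i\leq\log^3n$.
\end{itemize}
On the tree, \eqref{eq:laplace} shows that $\E[e^{-\theta|\xi_{iT}|};\xi_{iT}\neq\emptyset]$ shrinks by a factor of at least $e^{2\theta}$ in each step. Hence $\gamma>0$.

The next lemma says that a process that fails to grow pays for all the space-time volume that it occupies.

\begin{Lemma}\label{L:volume}
Let $1\leq K\leq\alpha n$, $j'=\lceil\log_2K\rceil$ and $z_i=|\xi^A_{iT}|$. Whenever \eqref{eq:laplace} holds, on $G$ or on $\T$,
\[
\PP_G\Big\{\max_{i\leq j+j'}z_i\leq K,\ \sum_{i<j}z_i\geq x\Big\}\leq e^{\theta(1-x)}\qquad\text{for all }A,\ j,\ x.
\]
\end{Lemma}

\begin{proof}
Let $E_i=\{z_0,\dots,z_i\leq K\}$. On $E_{j+j'}$ we have $1\leq\exp(\theta-\theta2^{-j'}z_{j+j'})$. Apply \eqref{eq:laplace} $j'$ times, doubling $s$ each time. This shows that the conditional probability of $E_{j+j'}$, given the first $j$ steps, is at most $e^{\theta-\theta z_j}\mathbf 1_{E_j}$. By \eqref{eq:laplace} again, $\exp(\theta\sum_{l<i}z_l-\theta z_i)\mathbf 1_{E_i}$ is a supermartingale. Thus $\E_G[\exp(\theta\sum_{i<j}z_i);E_{j+j'}]\leq e^\theta$.
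\end{proof}

\subsection{Large sets infect each other}

\begin{Proposition}\label{P:hit}
For each $\eps>0$, a.a.s.\ we have $\PP_G\{\xi^A_t\cap B=\emptyset\}\leq n^{-11}$ for all large $A,B$ and all $t$ with $(1/c+\eps)\log n\leq t\leq2\log^2n$.
\end{Proposition}

\begin{proof}
Apply Lemma \ref{L:growth} with a small $\delta$ in place of $\eps$. Call $G$ good if it is simple and the conclusion holds. Put
\[
N=\lceil n^{1/2+\delta}\rceil,\quad i_0=\lceil\log_2L\rceil,\quad i_1=i_0+\lceil\log N/\log M\rceil,\quad r=R_0i_0.
\]
A \emph{thinned} process is a contact process that is cut down to $N$ points, by a fixed rule, whenever it has more at the end of a step. Fix vertices $x,y$ and run independent thinned processes from them for $i_1$ steps. Let $Z,Z'$ be the final states. We claim that w.o.p.\ the following holds: if $G$ is good and $|Z|=|Z'|=N$, then $Z$ and $Z'$ are joined by $n^\delta$ disjoint paths of length at most $2r+1$.

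To see this, match a half-edge only when an infection first tries to use it, as in the grow and explore process of \cite{LS}. By comparison with a Yule process in each step, w.o.p.\ at most $CN\log n$ edges are revealed. If $G$ is good and $|Z|=N$, then $|\ball(Z,r)|\geq NL$. Hence at least $Nd^{-r}$ unmatched half-edges lie within distance $r$ of $Z$ along revealed edges. The same holds for $Z'$.

Choose two disjoint families of $N'=\lfloor Nd^{-r}/2\rfloor$ such half-edges, one for $Z$ and one for $Z'$. The remaining matching is uniform. Match $\lfloor N'/4\rfloor$ members of the first family in turn. Each has conditional probability at least $N'/(2dn)$ of being matched into the second family. So w.o.p.\ there are at least $n^{2\delta-o(1)}$ edges between the families. Each gives a walk of length at most $2r+1$ from $Z$ to $Z'$, which meets only $d^{O(r)}=n^{o(1)}$ of the others. This proves the claim. By Markov's inequality, a.a.s.\ the claim fails with $\PP_G$-probability at most $n^{-12}$ for every pair $x,y$.

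Fix such a good $G$. We may assume $|A|=|B|=L$. Suppose first that $1\leq t-2i_1T\leq1+T$. By (G2), w.o.p.\ $|\xi^A_{i_0T}|\geq L^2$, so $\xi^x_{i_0T}$ is large for some $x\in A$. The bound behind (G2) then shows that w.o.p.\ the thinned process from $x$ ends with $N$ points. The same applies to the dual processes run backward from $B\times\{t\}$. In the time between the two stages, the $n^\delta$ disjoint paths transmit the infection independently. Each does so with probability at least $(Cr)^{-Cr}=n^{-o(1)}$. So the probability of failure is at most $2L^2n^{-12}$.

Larger $t$ reduce to this case by (G2) and the Markov property. Finally, $2i_1T+1\leq(1/c+\eps)\log n$ if $\delta$ is small and $n$ is large.
\end{proof}

\subsection{The quasi-stationary distribution}

Call a random initial state $\sigma$, independent of the graphical representation, \emph{admissible} if
\[
\PP_G\{\xi^\sigma_t\cap B=\emptyset\}\leq n^{-10}\quad\text{for all large $B$ and all }t\leq\log^2n.
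\]
By duality and (G2), $[n]$ is admissible. By Proposition \ref{P:hit}, so is $\xi^A_t$ whenever $A$ is large and $(1/c+\eps)\log n\leq t\leq\log^2n$. Write $P_t$ for the transition kernel on $G$.

\begin{Lemma}\label{L:qsd}
There is $\alpha'>0$ such that a.a.s.\ the following hold: $\|\nu_GP_t-\nu_G\|_{TV}\leq te^{-\alpha'n}$ for all $t$; the sets with $\alpha'n\leq|A|\leq(1-\alpha')n$ have $\nu_G$-measure at least $1-e^{-\alpha'n}$; and $\nu_G$ is admissible.
\end{Lemma}

\begin{proof}
We have $\nu_GP_t=e^{-\omega t}\nu_G+(1-e^{-\omega t})\delta_\emptyset$ for some $\omega>0$, and $\nu_G$ charges $[n]$. Let $k=\lfloor\alpha n\rfloor$. From $[n]$ the process survives $j$ steps with probability at least $(1-e^{-\theta k})^j$. Letting $j\to\infty$ gives $e^{-\omega T}\geq1-e^{-\theta k}$, which proves the first assertion.

Let $g(A)=e^{-\theta\min(|A|,k)}\mathbf 1_{\{A\neq\emptyset\}}$. By \eqref{eq:laplace}, $P_Tg\leq e^{-2\theta}g+e^{-\theta k}$. Integrating gives $\nu_G(g)\leq Ce^{-\theta k}$, and so $\nu_G\{|A|\leq k/2\}\leq Ce^{-\theta k/2}$. For the upper bound on $|A|$, compare $\nu_G$ with $\nu_GP_1$. In unit time each vertex, independently and with a fixed positive probability, recovers and receives no arrow.

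Finally, take $t=2t_n$. Then $\nu_G$ is exponentially close to a mixture of the laws of $\xi^A_t$ with $A$ large, so Proposition \ref{P:hit} gives admissibility.
\end{proof}

\section{A Poisson Approximation}

\subsection{Heuristics and Strategy}

By duality, the event $v\in\xi^u_t$ has the same probability as the event that independent processes from $u$ and $v$ meet at time $t/2$. For $t=t_n+O(1)$ these are, up to a small error, the images of two subsets $A,B\subset\T$ of size about $\sqrt n$. Their common vertices come in clumps, so the number of common vertices is not Poisson. Each clump, however, corresponds to one automorphism $g$ with $A\cap gB\neq\emptyset$. We show that the number of these is approximately Poisson with mean $\langle A,B\rangle/n$. Proposition \ref{P:bilinear} then identifies the mean.

In this section $G$ is drawn from the configuration model. A \emph{random covering} sends $O$ to a uniform vertex and chooses the bijections of half-edges uniformly, working outward from $O$. Given $G$, the image of every fixed point is uniform. Let $\phi,\phi'$ be random coverings, independent given $G$. By exchangeability it suffices to prove Theorems \ref{THM1} and \ref{THM2} for $u=\phi(O)$ and $v=\phi'(O)$.

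\subsection{Collisions}

\begin{Lemma}\label{L:blue}
Let $\tilde\xi$ start from a fixed finite set $B$, independently of $(G,\phi)$, and let $t=t_n/2+O(1)$. Let $\mathcal E$ be the event that $\tilde\xi$ stays in $\ball(O,\log^2n)$ up to time $t$. Then $\PP(\mathcal E)\to1$, and the number $Q$ of points of $\tilde\xi_t$ that are not blue satisfies $\E[Q;\mathcal E]\leq C\log^4n$.
\end{Lemma}

\begin{proof}
The first assertion follows from \eqref{eq:speed}. For distinct $y,z$ within distance $\log^2n+1$ of $O$, exploring the geodesics to them gives $\PP\{\phi(y)=\phi(z)\}\leq Cn^{-1}\log^4n$. Failure of injectivity on $B$ thus contributes $o(1)$. Otherwise, every point that is not blue descends from an arrow $x\to y$ at some time $s$, where $x,z\in\tilde\xi_{s-}$, $z\neq y$ and $\phi(z)=\phi(y)$. By Lemma \ref{L:var}, $\E|\tilde\xi_s|^2\leq Ce^{2cs}$. So these points contribute at most
\[
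Cn^{-1}\log^4n\int_0^te^{2cs}m(t-s)\,ds\leq C\log^4n.\qedhere
\]
\end{proof}

\begin{Proposition}\label{P:poisson}
Uniformly over deterministic sets $A,B\subset\ball(O,\log^2n)$ of size at most $\sqrt n\log n$,
\[
\PP\{\phi(A)\cap\phi'(B)=\emptyset\}=\exp(-\langle A,B\rangle/n)+o(1).
\]
\end{Proposition}

\begin{proof}
Let $F$ and $F'$ be the subtrees spanned by $A\cup\{O\}$ and $B\cup\{O\}$. Both have at most $n^{1/2+o(1)}$ vertices. Reveal $\phi$ on $F$ and then $\phi'$ on $F'$, one edge at a time, parents first, matching half-edges as needed. An edge \emph{collides} if its half-edge is already matched, or gets matched to a vertex already seen. We then abandon the subtree below it. We abandon all of $F'$ if $\phi'(O)$ has already been seen. A given edge collides with probability at most $n^{-1/2+o(1)}$. Since the trees have height at most $\log^2n$, a given vertex is abandoned with probability at most $n^{-1/2+o(1)}$.

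Let $F_0$ be the part of $F$ that is not abandoned, and let $A_0=A\cap F_0$. Then $\phi$ is injective on $F_0$. Replacing $A$ by $A_0$ changes each side of the assertion, on average, by at most $|B|\,\E|A\setminus A_0|/n=o(1)$.

Let $\mathcal U=\{g:A_0\cap gB\neq\emptyset\}$, and let $\mathcal N$ count the $g\in\mathcal U$ with $\phi\circ g=\phi'$. Whenever $\phi(x)=\phi'(y)$, there is exactly one automorphism $g$ with $gy=x$ and $\phi\circ g=\phi'$. So $\phi(A_0)$ and $\phi'(B)$ are disjoint if and only if $\mathcal N=0$. Given $(G,\phi)$, a solution with $gO=x$ exists with probability $1/n$, and it is then uniform among the automorphisms with $gO=x$. Summing over $x$ gives
\begin{equation}\label{eq:first}
\E[\mathcal N\mid G,\phi]=\langle A_0,B\rangle/n.
\end{equation}

Direct the edges $e$ of $F'$ away from $O$. Let $\partial$ be the set of directed edges of $\T$ that enter $F_0$ from outside. Each $f\in\partial$ determines a distinct half-edge $\phi(f)$ at $\phi(F_0)$. Let $\mathcal U(e,f)$ be the set of $g$ with $ge=f$ that map some point of $B$ below $e$ into $A_0$. These subsets of $\mathcal U$ are disjoint, because at most one edge directed away from $O$ enters the subtree $g^{-1}F_0$. They contain every $g\in\mathcal U$ with $gO\notin F_0$. Thus
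\begin{equation}\label{eq:decomp}
0\leq\langle A_0,B\rangle-\sum_{e,f}\mu(\mathcal U(e,f))\leq|F|.
\end{equation}

Condition on the exploration of $F$, and generate that of $F'$ as follows. Give each $e$ an independent uniform half-edge $X_e$. This is used as the partner of $e$ if it is available; otherwise a uniform available half-edge is drawn. For each $f\in\partial$, also give $e$ an independent uniform automorphism $g_{e,f}$ that sends $e$ to $f$. If $e$ is matched to $\phi(f)$, put $\phi'=\phi\circ g_{e,f}$ below $e$. This produces the correct law.

Let $I_e$ indicate that $X_e=\phi(f)$ and $g_{e,f}\in\mathcal U(e,f)$ for some $f\in\partial$. The $I_e$ are conditionally independent, with means $\sum_f\mu(\mathcal U(e,f))/n\leq n^{-1/2+o(1)}$. By \eqref{eq:decomp}, they all vanish with conditional probability $\exp(-\langle A_0,B\rangle/n)+o(1)$.

Let $\mathcal D$ count the $e$ for which $X_e\in\phi(\partial)$ but $X_e$ is not used. Then $\mathcal N\geq\sum_eI_e-\mathcal D$. An edge counted by $\mathcal D$ either is not matched in its turn, or draws a member of $\phi(\partial)$ taken by an earlier collision. The expected number of collisions is $n^{o(1)}$, and $X_e$ is independent of the earlier steps. So each edge is counted with probability at most $n^{-1+o(1)}$, and $\E\mathcal D=o(1)$. By \eqref{eq:first} and \eqref{eq:decomp}, the nonnegative integer $\mathcal N-\sum_eI_e+\mathcal D$ has mean $o(1)$. Therefore $\mathcal N=\sum_eI_e$ with probability $1-o(1)$.
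\end{proof}

\subsection{Proof of Theorems \ref{THM1} and \ref{THM2}}

Put $t'=t_n/2$ and $t''=t_n/2+s$. Fix a finite $B\subset\T$ and let $\Psi_B(x)=\E\exp(-xW_B/\kappa)$. Take independent processes $\tilde\xi,\tilde\xi',\tilde\xi''$ on $\T$, started from $O,B,B$. Let $\xi^u,\xi',\xi''$ be their projections by $\phi,\phi',\phi'$, and let $W$ be the limit belonging to $\tilde\xi$. Define
\[
\chi_B=\PP\{\xi^u_{t'}\cap\xi'_{t''}=\emptyset\mid G,\phi,\phi',\tilde\xi\}.
\]
Then $\chi_B^2$ is the conditional probability that $\xi^u_{t'}$ misses $\xi'_{t''}\cup\xi''_{t''}$.

For fixed $x,y\in\T$, the event $\phi(x)=\phi'(y)$ has conditional probability $1/n$ given $G$ and either one of the coverings. By Lemma \ref{L:blue}, we may therefore replace the projections by the full images of the three processes, at a cost $o(1)$ in probability. Proposition \ref{P:poisson} now gives, up to errors that vanish in $L^1$,
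\[
\E[\chi_B\mid\tilde\xi]\approx\E\big[e^{-\langle\tilde\xi_{t'},\,\tilde\xi'_{t''}\rangle/n}\mid\tilde\xi\big],\qquad
\E[\chi_B^2\mid\tilde\xi]\approx\E\big[e^{-\langle\tilde\xi_{t'},\,\tilde\xi'_{t''}\cup\,\tilde\xi''_{t''}\rangle/n}\mid\tilde\xi\big].
\]
Apply Proposition \ref{P:bilinear}, and then \eqref{eq:LLN} with $f=h$. The two exponents converge in probability to $-e^{cs}WW'_B/\kappa$ and $-e^{cs}W(W'_B+W''_B)/\kappa$. So the conditional moments converge to $\Psi_B(e^{cs}W)$ and to its square, and
\begin{equation}\label{eq:chi}
\chi_B\to\Psi_B(e^{cs}W)\quad\text{in }L^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{THM1}]
Average \eqref{eq:chi} over $\tilde\xi$, which is independent of $(G,\phi,\phi')$. By duality,
\begin{equation}\label{eq:missB}
\PP_G\{\xi^u_{t_n+s}\cap\phi'(B)=\emptyset\}\to\E\Psi_B(e^{cs}W)\quad\text{in probability.}
\end{equation}
The case $B=\{O\}$ is \eqref{eq:main1}.

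Let $t=t_n+s$ and fix $K$. By duality, $v$ is infected at some time in $[t-K,t]$ with the same probability as $\xi^u_{t-K}$ meets an independent process in which $v$ has been kept infected for time $K$. The latter set can be coupled to equal $\phi'(\xi^*_K)$ with probability $1-o(1)$. Apply \eqref{eq:missB} with $s-K$ in place of $s$, and average over $B=\xi^*_K$. The limit is $1-\E\exp(-e^{cs}WW^*_K/\kappa)$.

Since $v$ is uniform, it is infected before time $t-K$ with probability at most $n^{-1}(1+d\lambda\int_0^{t-K}m)\leq Ce^{c(s-K)}$. Letting $K\to\infty$ gives \eqref{eq:main2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM2}]
By Lemma \ref{L:blue} and Proposition \ref{P:KS}, $W_n\to W$ in probability. As $W$ is independent of $(G,u)$, the first assertion follows.

Continue $\xi^u$ after time $t'$ with fresh marks. Given $(G,\phi,\tilde\xi)$, the mean of $|\xi^u_{t_n+s}|/n$ is the average of $1-\chi_{\{O\}}$ over $\phi'$. By \eqref{eq:chi} this tends to $\Phi(e^{cs}W)$. By Lemma \ref{L:var} on $G$, the conditional variance is at most $C|\xi^u_{t'}|e^{2ct''}/n^2$, which tends to $0$ in probability. This proves convergence for each $s$. It is uniform on compact sets because $\Phi$ is continuous and $|\xi^u_t|$ makes unit jumps at rate at most $(1+d\lambda)n$.
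\end{proof}

\section{An Information Percolation Argument}

\subsection{Heuristics and Strategy}

In this section we prove the following.

\begin{Proposition}\label{P:mix}
For each $\eps>0$, a.a.s.\ the law of $\xi^\sigma_t$ is within $o(1)$ of $\nu_G$ in total variation, uniformly over admissible $\sigma$ and $(1/(2\gamma)+3\eps)\log n\leq t\leq\log^2n$.
\end{Proposition}

A vertex is healthy if its dual process dies. For admissible $\sigma$, it is almost certainly infected if its dual becomes large. The dual avoids both fates for time $t$ with probability about $e^{-\gamma t}$. So the initial state influences about $ne^{-\gamma t}$ vertices, and this should be invisible once it is much less than $\sqrt n$.

To prove this we combine two ideas of Lubetzky and Sly, sparse update supports \cite{LSlattice} and information percolation \cite{LSinfo,LSuniv}, with the $L^2$ bound of Miller and Peres \cite{MP}. Histories are also treated as polymers in \cite{SY}. On graphs of exponential growth, the method of \cite{LSuniv} needs high temperature, which provides small clusters of histories and a source of independent noise. Neither is given here, so we create them by cutting time into three layers. Going backward from the observation time:
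\begin{itemize}
\item the \emph{upper layer} leaves a sparse collection of groups of vertices that still matter;
\item in the \emph{middle layer} each group passes through a narrow bottleneck, where it picks up independent noise;
\item in the \emph{lower layer} we carry out a second moment calculation.
\end{itemize}

\subsection{Local rules}

Fix the constants of Lemma \ref{L:growth}, say for $\eps=c/2$. Write $\ell=\log n$ and $\ell_2=\log\log n$, and put
\[
b=\sqrt\ell,\quad R=\lceil30\ell/\ell_2\rceil,\quad\Delta=d^{4R+1},\quad j_1=\lceil\ell/\sqrt{\ell_2}\rceil,\quad R'=\lceil\ell/\sqrt{\log\ell_2}\rceil.
\]
Thus $\log L\ll b\ll R\ll j_1\ll R'\ll\ell$. Let $X$ be the set of $z$ for which $\ball(z,R)$ contains a cycle. From now on $G$ is a fixed graph with the properties proved in section 3, so that $|X|=n^{o(1)}$. We drop the subscript $G$. All estimates are uniform over such graphs.

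A \emph{rule} of duration $r$ and radius $\varrho$ computes a state at $(z,t)$ from the states at time $t-r$. It runs the dual process backward from $(z,t)$ for time $r$, using only the marks in $\ball(z,\varrho)$. If the dual ever becomes large, the rule returns $1$ and has no inputs. Otherwise its \emph{inputs} are the points of the final dual set, and it returns $1$ exactly when some input is infected. A \emph{short} rule has duration $b$ and radius $R$. A \emph{long} rule has radius $R'$ and lasts for at most $8j_1$ steps.

\begin{Lemma}\label{L:exact}
Apply a given short or long rule, within the time interval $[0,\ell^2]$, to the states of $\xi^\sigma$. Except with probability $2n^{-10}$, it returns at least the true state. If $\sigma$ is admissible, it returns exactly the true state, with the same exception.
\end{Lemma}

\begin{proof}
By \eqref{eq:speed}, the confinement affects a short rule with probability at most $n^{-15+o(1)}$, and w.o.p.\ it does not affect a long rule. The only other error is that the dual becomes large and yet misses $\xi^\sigma$ at that moment. The marks before that moment are independent of the dual, so admissibility bounds this probability by $n^{-10}$.
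\end{proof}

For a short rule on $\T$, let $\beta$ be the mean number of inputs, and let $q\leq\beta$ be the probability that there is exactly one.

\begin{Lemma}\label{L:beta}
Both $q$ and $\beta$ equal $e^{-(\gamma+o(1))b}$. For some $\gamma_0>0$, the short rule at any vertex of $G$ or $\T$ has at most $e^{-\gamma_0b}$ inputs on average.
\end{Lemma}

\begin{proof}
We may ignore the confinement, as in Lemma \ref{L:exact}. There are fewer than $L=e^{o(b)}$ inputs. There are none unless the dual is alive, and never large, up to time $b$. Lemma \ref{L:volume} gives the second assertion.

Now work on $\T$ and let $k=\lceil b^{2/3}\rceil$. By Lemma \ref{L:volume}, the probability that the dual is never large, but exceeds $k$ points at each of the last $k$ multiples of $T$ before $b$, is at most $e^{-\theta k^2/2}$. A nonempty set of at most $k$ points shrinks to one point in unit time with probability at least $e^{-Ck}$. So $\PP\{1\leq|\xi_s|\leq k\}\leq e^{Ck-\gamma s}$. Together these bounds give $\beta\leq e^{-\gamma b+O(k)}$.

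By (G2), the probability that the process becomes large and then has one point at time $b$ is smaller than any power of $1/n$. Hence $q\geq\PP\{|\xi_b|=1\}-n^{-10}$.
\end{proof}

Consider a stack of at most $\ell$ consecutive time blocks of length $b$. Its \emph{sites} are the pairs $(z,j)$, where the \emph{level} $j$ counts blocks backward from the top. Two sites are \emph{close} if they are on the same level and within distance $2R$. Short rules at sites that are pairwise not close are independent.

The \emph{frozen} rule is the short rule at $z\notin X$, and the constant $1$ at $z\in X$. Let $\Gamma$ be the directed graph that joins each site to the inputs of its frozen rule, one level down. For $z\notin X$, the probability $\mathsf P(z,y)$ of an edge from $(z,j)$ to $(y,j+1)$ is the same function of distance as on $\T$. Spheres in $G$ are no larger than those in $\T$. Therefore
\begin{equation}\label{eq:rowcol}
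\sum_y\mathsf P(z,y)\leq\beta\quad\text{for all }z,\qquad\sum_z\mathsf P(z,y)\leq\beta\quad\text{for all }y.
\end{equation}

\begin{Lemma}\label{L:degree}
With overwhelming probability, every site has at most $D:=2\ell\Delta^3$ descendants and at most $D$ ancestors in $\Gamma$, counting itself. Note that $\log D=O(R)$.
\end{Lemma}

\begin{proof}
Follow the descendants, or the ancestors, level by level. Suppose there are at most $\Delta^3$ on the current level. The number on the next level is at most the sum $\Sigma$ of their degrees toward it, and these depend on a fresh block. Each degree lies in $[0,\Delta]$, has mean at most $\beta\leq1/4$, and depends on the marks within distance $2R$. So the degrees split into at most $\Delta$ classes of independent variables. H\"older's inequality, with $e^x\leq1+2x$ on $[0,1]$, gives $\E e^{\Sigma/\Delta^2}\leq e^{2\beta\Delta}$. Thus $\PP\{\Sigma>\Delta^3\}\leq e^{-\Delta/2}$. Since $\Delta\gg\ell$, a union bound completes the proof.
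\end{proof}

\subsection{The upper layer}

Let $j_0=\lceil\eps\ell/b\rceil$ and $J=\lceil(1/(2\gamma)+\eps)\ell/b\rceil$. By Lemma \ref{L:beta},
\[
\beta^{j_0}=n^{-\gamma\eps+o(1)},\qquad\beta^J=n^{-1/2-\gamma\eps+o(1)}.
\]
Let $t_*=j_0b+8j_1T+Jb$. The upper layer consists of the last $j_0$ blocks of $[0,t_*]$, the lower layer of the first $J$ blocks, and the middle layer of the $8j_1$ steps between them. The upper and lower layers carry independent graphs $\Gamma$, each with its own levels.

A \emph{crossing} is a directed path through the whole upper layer. Let $S\subset[n]$ be the set of vertices at which crossings end. Two crossings \emph{touch} if they contain close sites.

\begin{Lemma}\label{L:skeleton}
There is a constant $k_0$ with the following property. Let $\approx$ be a deterministic symmetric relation on $[n]$ of maximal degree $n^{o(1)}$. Call two crossings adjacent if they touch or have related ends. With probability $1-o(1)$, each component of this adjacency contains a family of at most $k_0$ crossings such that every crossing in the component touches one of them.
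\end{Lemma}

\begin{proof}
In a given component we grow a set of sites $\Sigma$, starting from one crossing. Suppose that some crossing in the component has no site close to $\Sigma$. By connectedness there is such a crossing $\pi$ adjacent to a crossing $\pi'$ that does have a site close to $\Sigma$. Let $P$ be the set of sites of $\pi'$ close to $\Sigma$. Let $Q$ be the set of sites of $\pi'$ close to $\pi$, together with the end of $\pi'$ if it is related to the end of $\pi$. Add to $\Sigma$ both $\pi$ and a shortest segment $\chi$ of $\pi'$ between $P$ and $Q$. It suffices to show that, for a constant $k$, this is unlikely to be possible $k$ times in any component. We can then take $k_0=2k$.

No interior site of $\chi$ is close to $\pi$ or to the old $\Sigma$. Disregard the top edge of each segment $\chi$. The remaining edges of the structure then start from sites that are pairwise not close. So a prescribed structure is present with probability at most the product of $\mathsf P$ over these edges.

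We sum this product using \eqref{eq:rowcol}. The first crossing contributes at most $n$. In each extension:
\begin{itemize}
\item the end of $\chi$ in $P$ has at most $|\Sigma|\Delta$ choices;
\item the segment $\chi$, running up or down from there, contributes at most $1+2\Delta\sum_{j\geq0}\beta^j\leq5\Delta$;
\item a site of $\pi$ that is close or related to the other end of $\chi$ has $n^{o(1)}$ choices;
\item the crossings through that site contribute at most $\beta^{j_0}$.
\end{itemize}
The total is at most $n^{1-k\gamma\eps+o(1)}$, which tends to $0$ for $k>1/(\gamma\eps)$.
\end{proof}

Join two crossings if they touch or end within distance $4R'$ of each other. The sets of ends of the resulting components partition $S$ into \emph{groups} $S_i$. The \emph{territories} $\mathcal T_i=\ball(S_i,2R')$ are disjoint. The \emph{history} of group $i$ consists of $\mathcal T_i\times\{0\}$ and its descendants in the lower layer. Two groups are \emph{linked} if their histories contain close sites.

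\begin{Lemma}\label{L:groups}
With probability $1-o(1)$ the following hold.
\begin{itemize}
\item[(a)] Every group has at most $N:=k_0(j_0+1)\Delta D$ vertices, where $\log N=O(R)$.
\item[(b)] Every component of the link graph has at most $k_0$ groups.
\item[(c)] No history contains a site $(z,j)$ with $z\in X$.
\item[(d)] The top states computed by the short rules of the upper layer depend on the states at level $j_0$ only through $S$.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $x\approx y$ if the descendants of $\ball(x,2R')\times\{0\}$ and of $\ball(y,2R')\times\{0\}$ in the lower layer contain close sites. This relation is independent of the upper layer, and it includes all pairs within distance $4R'$. By Lemma \ref{L:degree}, w.o.p.\ it has maximal degree $n^{o(1)}$. Apply Lemma \ref{L:skeleton}. The crossings that belong to one component of the link graph lie in one component of that lemma. Touching crossings end in the same group, which gives (b). Each vertex of a group descends from a site close to one of $k_0$ crossings, which gives (a).

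By \eqref{eq:rowcol}, on average at most $2|X|$ top sites of the lower layer have a descendant over $X$. Independently, each vertex lies in a territory with probability at most $d^{2R'+1}\beta^{j_0}$. This gives (c).

If (d) fails, some chain of inputs through the whole upper layer uses a rule at a vertex of $X$. Split the chain at the first such vertex. By \eqref{eq:rowcol} and Lemma \ref{L:beta}, the expected number of these chains is at most $j_0|X|e^{-\gamma_0bj_0}=o(1)$.
\end{proof}

\subsection{The middle layer}

Condition on the upper layer, and consider a group of at most $N$ vertices. From each $z\in S_i$ run the dual process down from the top of the middle layer, confined to $\ball(z,R')$. Let $\hat\xi^z_j$ be its state after $j$ steps, and let $\tau_z$ be the first step by the end of which it has become large. After $j$ steps, the only vertices that still matter are those of
\[
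\mathcal V_j=\bigcup_{z\in S_i:\ \tau_z>j}\hat\xi^z_j.
\]

\begin{Lemma}\label{L:neck}
With overwhelming probability, $|\mathcal V_j|\leq\sqrt\ell$ for some $j\leq4j_1$.
\end{Lemma}

\begin{proof}
We may ignore the confinement. Scan the $z$ with $\tau_z>2j_1$ in decreasing order of $\tau_z$. \emph{Select} $z$ if $\hat\xi^z_{j_1}$ is not contained in the union of the corresponding sets for the vertices already selected. By additivity, such a containment persists at all later steps. So for $j\geq2j_1$, the set $\mathcal V_j$ is the union of $\hat\xi^z_j$ over the selected $z$ with $\tau_z>j$.

Suppose that at least $k_1=\lceil\ell_2\rceil$ vertices are selected, and consider the dual started from the first $k_1$. By persistence of containment, it has at least $k_1$ points at every step up to $j_1$. It has at most $k_1L$ points up to step $2j_1$. By Lemma \ref{L:volume}, such a set exists with probability at most $N^{k_1}e^{\theta(1-k_1j_1)}$. Since $\log N=o(j_1)$ and $k_1j_1\gg\ell$, w.o.p.\ fewer than $k_1$ vertices are selected.

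Let $j'=\lceil\log_2L\rceil$. By Lemma \ref{L:volume} again, w.o.p.\ $\sum_{l<j}|\hat\xi^z_l|\leq\ell\ell_2$ for all $z\in S_i$ and all $j\leq4j_1+1$ with $j+j'<\tau_z$. Discard the $j'+1$ steps that precede $\tau_z$, for each selected $z$. At least $j_1$ steps of $(2j_1,4j_1]$ remain, and over these $\sum|\mathcal V_j|\leq k_1\ell\ell_2$. So one of them has $|\mathcal V_j|=O(\ell_2^3)$.
\end{proof}

Stop group $i$ at the first such step, and let $Z_i$ be the set $\mathcal V_j$ at that step. We now define a surrogate for $\xi^\sigma_{t_*}$.
\begin{itemize}
\item[(1)] From $\sigma$, the frozen rules of the lower layer compute a configuration $Y$.
\item[(2)] From $Y$, long rules compute the states $O_i\in\{0,1\}^{Z_i}$ at the stopping step of each group.
\item[(3)] From $O_i$, long rules compute the states on $S_i$.
\item[(4)] From these states, and zeros off $S$, the short rules of the upper layer compute the final configuration.
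\end{itemize}
At most $n^{1+o(1)}$ rules can be involved. By Lemmas \ref{L:exact}, \ref{L:groups} and \ref{L:neck}, for admissible $\sigma$ the surrogate equals $\xi^\sigma_{t_*}$ with probability $1-o(1)$.

Let $\mathcal F$ be generated by the upper layer and by the marks in each territory down to its stopping step. Given $\mathcal F$, the surrogate is a function of the \emph{outputs} $(O_i)$. The territories are disjoint, so given $\mathcal F$ and $Y$ the outputs are independent, with laws $\mathsf K_i(Y|_{\mathcal T_i},\cdot)$. We claim that
\begin{equation}\label{eq:minor}
\mathsf K_i(y,o)\geq\rho:=e^{-C\sqrt\ell}=n^{-o(1)}\qquad\text{for all $y$ and all }o\in\{0,1\}^{Z_i}.
\end{equation}
Indeed, with probability at least $e^{-C|Z_i|}$, in the first unit of dual time no arrow points into $Z_i$, and the vertices of $Z_i$ with recovery marks are exactly those with $o(z)=0$. By (G1) and \eqref{eq:speed}, each remaining dual then becomes large with probability at least $p_0/2$. By the Harris inequality, all of them do so with probability at least $(p_0/2)^{|Z_i|}$. In that case the output is $o$, whatever $y$ is.

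\subsection{Second Moment Calculation}

Condition on $\mathcal F$, assuming that Lemma \ref{L:groups}(a) holds and that every group has stopped. Fix a deterministic $\sigma$. By \eqref{eq:minor} we can write $\mathsf K_i=\rho\,\mathsf U_i+(1-\rho)\mathsf K'_i$, where $\mathsf U_i$ is uniform on $\{0,1\}^{Z_i}$. So we may \emph{refresh} each group independently with probability $\rho$. A refreshed group has a uniform output, and the other groups use $\mathsf K'_i$.

The \emph{record} of a set $I$ of groups consists of their histories and the frozen rules at the sites of those histories. A \emph{polymer} is a pair $(I,\mathsf r)$, where $\mathsf r$ is a possible record that makes $I$ connected under links. Its weight is
\[
w(I,\mathsf r)=\Big(\frac{1-\rho}{\rho}\Big)^{|I|}\,\PP\{I\text{ has record }\mathsf r\}.
\]
Two polymers are \emph{compatible} if they share no group and their records contain no pair of close sites. The linked components of the unrefreshed groups, with their records, form a compatible family. Compatible records depend on disjoint sets of marks. Hence each compatible family occurs with probability proportional to the product of its weights.

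Call a polymer \emph{red} if $|I|\leq k_0$ and its record reaches level $J$, and \emph{green} otherwise. Deleting red polymers preserves compatibility. So, given the green polymers, any specified red polymers are all present with probability at most the product of their weights. Expanding the product below gives, for every function $a\geq0$ on polymers,
\begin{equation}\label{eq:gas}
\E\Big[\prod_{\text{red polymers present}}(1+a)\ \Big|\ \text{green polymers}\Big]\leq\exp\Big(\sum_{\text{all red polymers}}aw\Big).
\end{equation}
Let $\psi$ be the maximum over $i$ of the total weight of the red polymers that contain group $i$.

\begin{Lemma}\label{L:psi}
We have $\psi\leq n^{o(1)}\beta^J=n^{-1/2-\gamma\eps+o(1)}$.
\end{Lemma}

\begin{proof}
The weight in question is at most $\rho^{-k_0}$ times the expected number of connected sets $I\ni i$ with $|I|\leq k_0$ whose histories reach level $J$. This number never exceeds $n^{k_0}$. So we may restrict to the event of Lemma \ref{L:degree}. On it, the sizes of all histories and the degrees of the link graph are $n^{o(1)}$, and so is the number of connected sets $I$. It remains to bound the probability that there is a chain of linked groups $i=i_0,\dots,i_k$, with $k<k_0$, whose last history reaches level $J$.

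Let $F_l$ be the set of level $l$ sites in the histories of the groups within distance $k_0$ of $i$, where only links formed at levels at most $l$ are counted. This set is determined by the blocks above level $l$. On our event, $|F_l|\leq D_1$ for a deterministic $D_1=n^{o(1)}$.

Given a chain, let $l_0=0$ and $l_{k+1}=J$. For $1\leq s\leq k$, let $l_s$ be the first level by which its first $s$ links have all formed. If $l_{s+1}>l_s$, then the history of $i_s$ reaches level $l_{s+1}$. So some path runs from $F_{l_s}$ to level $l_{s+1}$. Fix the values $l_1\leq\dots\leq l_k$. Given the blocks above level $l_s$, the probability that $|F_{l_s}|\leq D_1$ and such a path exists is at most $D_1\beta^{l_{s+1}-l_s}$, by \eqref{eq:rowcol}. Multiplying these bounds and summing over the levels gives $k_0((J+1)D_1)^{k_0}\beta^J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:mix}]
Modify the surrogate by computing the outputs of green polymers as if $\sigma$ were empty. This changes nothing unless some polymer has more than $k_0$ groups. By Lemma \ref{L:groups}(b), that has probability $o(1)$ after averaging over $\mathcal F$. The green polymers and their outputs now have a law that does not depend on $\sigma$. Condition on them.

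Let $\mathcal R$ be the set of groups in red polymers. Given the red polymers, the remaining outputs are independent. They are uniform off $\mathcal R$, and on $\mathcal R$ each has density at most $2^{\sqrt\ell}$ with respect to $\mathsf U_i$. Let $f$ be the density of their joint law, averaged over the red polymers, with respect to $\mathsf U=\prod\mathsf U_i$. If $\mathcal R'$ is a conditionally independent copy of $\mathcal R$, then, as in \cite{MP},
\[
\int f^2\,d\mathsf U\leq\E\,2^{\sqrt\ell\,|\mathcal R\cap\mathcal R'|}.
\]
Put $\Lambda=2^{k_0\sqrt\ell}=n^{o(1)}$. Apply \eqref{eq:gas} with $a=\Lambda\mathbf 1_{\{I\cap\mathcal R'\neq\emptyset\}}$. This bounds the right side by $\E e^{\Lambda\psi|\mathcal R'|}$. Apply \eqref{eq:gas} again with $a=e^{k_0\Lambda\psi}-1\leq2k_0\Lambda\psi$. The red polymers have total weight at most $n\psi$, so Lemma \ref{L:psi} gives
\[
\int f^2\,d\mathsf U\leq\exp(2k_0\Lambda n\psi^2)\leq\exp\big(n^{-2\gamma\eps+o(1)}\big)\to1.
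\]
By the Cauchy--Schwarz inequality, the remaining outputs are within $o(1)$ of uniform. So the law of the surrogate is within $o(1)$ of a law that does not depend on $\sigma$.

It follows that all admissible initial states give the same law at time $t_*$, up to $o(1)$. By Lemma \ref{L:qsd}, $\nu_G$ is admissible and almost invariant, so this law is $\nu_G$, up to $o(1)$. Later times follow because $P_t$ contracts total variation. Finally, $t_*\leq(1/(2\gamma)+3\eps)\ell$ for large $n$.
\end{proof}

\section{Asymptotic distance to the quasi-stationary state}

The lower bounds come from counting infected vertices. Consider a stack of $J=O(\ell/b)$ blocks. Let $\mathcal Z(\sigma)$ be the number of top sites given state $1$ by the frozen rules, when the bottom configuration is $\sigma$. Let $\bar{\mathcal Z}(\sigma)$ be its mean.

\begin{Lemma}\label{L:count}
Uniformly in $\sigma$, we have $\operatorname{Var}\mathcal Z(\sigma)\leq n^{1+o(1)}$. If $\sigma\subset\sigma'$, then
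\begin{equation}\label{eq:gap}
q^J\big(|\sigma'\setminus\sigma|-J|X|\big)\leq\bar{\mathcal Z}(\sigma')-\bar{\mathcal Z}(\sigma)\leq\beta^J|\sigma'\setminus\sigma|.
\end{equation}
With probability $1-o(1)$ we have $|\xi^\sigma_{Jb}|\leq\mathcal Z(\sigma)$, and for admissible $\sigma$ also $|\xi^\sigma_{Jb}|\geq\mathcal Z(\sigma)-\sqrt n$.
\end{Lemma}

\begin{proof}
Resample the recovery marks and incoming arrows of one vertex in one block. This changes at most $\Delta$ rules, all on one level, and it can affect only their ancestors. On the event of Lemma \ref{L:degree} it changes $\mathcal Z$ by at most $\Delta D$. The Efron--Stein inequality gives the variance bound.

A top site can distinguish $\sigma$ from $\sigma'$ only through a path to $\sigma'\setminus\sigma$. So \eqref{eq:rowcol} gives the upper bound in \eqref{eq:gap}. It does distinguish them if every rule along such a path has exactly one input, and it has at most one path of this kind. For $z\notin X$, the probability that $y$ is the only input is $q\mathsf Q(z,y)$. Here $\mathsf Q$ is a mixture of transition matrices of nonbacktracking walks of various lengths on $G$, and so is doubly stochastic. The paths that end in $\sigma'\setminus\sigma$ have total $\mathsf Q$-weight $|\sigma'\setminus\sigma|$. Those that visit $X$ on a given level have weight at most $|X|$. This gives the lower bound.

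The last assertions follow from Lemma \ref{L:exact}. Freezing can only raise states, and by \eqref{eq:rowcol} it affects at most $2|X|$ top sites on average.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM3}]
\emph{Upper bounds.} The state $[n]$ is admissible, so for full occupancy the bound is Proposition \ref{P:mix}. Now let $a>a_*$, choose $\eps$ with $a>a_*+5\eps$, and let $A\neq\emptyset$. Let $E$ be the event that $\xi^A$ is large at some multiple of $T$ up to time $\eps\ell$. By (G1), $\PP(E)\geq p_0$. By Lemma \ref{L:volume}, the probability that $E$ fails and the process is alive at time $\eps\ell$ is $o(1)$.

On $E$, apply the strong Markov property at the first such multiple of $T$. After a further time $(1/c+\eps)\ell$ the state is admissible. By Proposition \ref{P:mix}, the law of $\xi^A_{a\ell}$ is within $o(1)$ of $\PP(E)\nu_G+\PP(E^c)\delta_\emptyset$, uniformly in $A$. Conditioning on survival gives the result.

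\emph{Lower bounds.} Suppose that $Jb=(a_2+o(1))\ell$ with $0<a_2<1/(2\gamma)$. Then $x_n:=nq^J=n^{1-\gamma a_2+o(1)}$ exceeds the fluctuations in Lemma \ref{L:count} by a power of $n$. Start the stack from $\nu_G$. By Lemmas \ref{L:qsd} and \ref{L:count}, the collection
\[
\mathcal A=\big\{A:\ \bar{\mathcal Z}(\emptyset)+\alpha'x_n/2\leq|A|\leq\bar{\mathcal Z}([n])-\alpha'x_n/2\big\}
\]
has $\nu_G(\mathcal A)\to1$.

For full occupancy and $a<1/(2\gamma)$, take $J=\lceil a\ell/b\rceil$. By Lemma \ref{L:count}, $|\xi^{[n]}_{Jb}|\geq\bar{\mathcal Z}([n])-o(x_n)$ with probability $1-o(1)$. So the distance from $\nu_G$ at time $Jb$ tends to $1$. The same holds at the earlier time $a\ell$, by contraction and Lemma \ref{L:qsd}. By (G2), conditioning on survival has a negligible effect.

For a single vertex $u$ and $a<a_*$, write $a=a_1+a_2$ with $0<a_1<1/c$ and $0<a_2<1/(2\gamma)$. Take $J=\lfloor a_2\ell/b\rfloor$ and $\sigma=\xi^u_{a\ell-Jb}$. Then $\E|\sigma|\leq n^{ca_1+o(1)}$, while $\beta^J=n^{o(1)}q^J$. By Lemma \ref{L:count}, with probability $1-o(1)$, uniformly in $u$,
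\[
|\xi^u_{a\ell}|\leq\bar{\mathcal Z}(\emptyset)+\beta^J|\sigma|+o(x_n)=\bar{\mathcal Z}(\emptyset)+o(x_n).
\]
Thus $\PP\{\xi^u_{a\ell}\in\mathcal A\}\to0$. By (G1) and (G2), survival has probability at least $p_0-o(1)$, so the same holds conditionally on survival.
\end{proof}

\end{document}
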